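# A short proof of the consistent separation of scale and variance for Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderes proved that in dimension $d>4$ the variance, scale and geometric anisotropy of a Matérn Gaussian random field have strongly consistent estimates built from quadratic variations on a fixed domain. We give a short proof for the same statistics, with the same limits and variance rates. The normalized increments at mesh $1/n$ have a spectral density that depends on $n$ only through $\alpha^2/n^2$, where $\alpha$ is the scale. One differentiation in this variable gives the mean of the quadratic variation to second order, and Parseval's identity bounds its variance. The proof needs one increment fewer than the original and shows that any two distinct admissible increment orders separate scale from variance. A brief additional argument covers $d=4$.

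## 1. Introduction

Suppose that one realization of a Gaussian random field $Y$ is recorded on finer and finer grids in a bounded region of $\mathbb R^d$, and that $Y(t)$ is modeled as $\sigma Z(\alpha Mt)$. Here $Z$ is an isotropic Matérn field of known smoothness $\nu$. The amplitude $\sigma$, the scale $\alpha$ and the matrix $M$, which has determinant one, are unknown. For $d\le3$ the parameters $\sigma$ and $\alpha$ can be learned only through the product $\sigma^2\alpha^{2\nu}$ (Zhang [17]). Anderes [2] showed that averages of squared increments recover $\sigma^2\alpha^{2\nu}$ and $M$ in every dimension, and that for $d>4$ they also recover $\alpha$. Our purpose is to prove this result, which consists of Theorems 1 and 2 and Corollary 3 of [2], more simply.

The proof in [2] works in the spatial domain and uses eight lemmas. One expands the mean of a squared increment. A second uses a moment problem to find two increment orders for which the limiting statistic is not zero. The other six bound derivatives of Bessel functions, then mixed derivatives of the autocovariance, then the entries of the covariance matrix of the increments, and finally the two matrix norms in the Hanson–Wright inequality.

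We start instead from an exact formula, (3) below, for the spectral density of the increments. This allows three simplifications.

- The six covariance lemmas are replaced by Parseval's identity and the inequality $|e^{ix}-1|\le\min(2,|x|)$.
- No spectral norm is estimated, because a Gaussian quadratic form concentrates on the scale of its standard deviation. As a result, $\alpha$ can be estimated from increments of order greater than $\nu+1$, where [2] requires order greater than $\nu+2$.
- The moment problem is replaced by a count of zeros that works for every pair of orders. If one wants only consistency and orthogonality, even this step can be skipped by comparing two step lengths.

The only facts quoted about the Matérn autocovariance are its Fourier transform and the leading terms of its series at the origin.

Several authors have continued the work in [2]. Loh, Sun and Wen [11] extend estimation by quadratic variations to irregular designs. Bolin and Kirchner [5] prove orthogonality for $d\ge4$ in a related model with Dirichlet boundary conditions. Pillai [12] proves orthogonality for the stationary isotropic model when $d=4$, by an argument that also applies when $d>4$. It rests on diagonal asymptotics and off-diagonal bounds for the covariances of tapered Fourier coefficients. Castruccio [6] characterizes orthogonality for a wide class of spectral densities through the Feldman–Hájek theorem. He also obtains asymptotically normal estimates from tapered Fourier coefficients, including in $d=4$, when the shape of the anisotropy is known. The proof below uses no taper, no pointwise decay of covariances and no criterion for equivalence of Gaussian measures, and it allows $M$ to be unknown.

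The individual tools are classical. Spectral densities of differenced lattice data appear in Stein [15]. Biermé, Bonami and León [3], whose method is the closest to ours, study quadratic variations through their spectral densities. The same rescaling and folding of the spectrum is used for likelihoods by Simas and Wallin [14]. Comparing two step lengths is a familiar way to estimate smoothness [8, 9]. Lemma 2 is the usual Chernoff bound for weighted chi-square sums (see [10]), and the bound on zeros of exponential sums used in Lemma 3 is in [13, Part V].

## 2. The Matérn class with geometric anisotropy

Let $\Omega\subset\mathbb R^d$ be bounded, open and nonempty. Throughout this section $Y$ is a mean zero Gaussian field on $\mathbb R^d$ with

$$
\operatorname{cov}(Y(s),Y(t))=K(|M(s-t)|),\qquad K(t)=\frac{\sigma^2(\alpha t)^\nu\mathcal K_\nu(\alpha t)}{2^{\nu-1}\Gamma(\nu)} .
$$

Here $\sigma,\alpha,\nu>0$, $\det M=1$, and $\mathcal K_\nu$ is the modified Bessel function of the second kind. The law of $Y$ depends on $M$ only through $M^TM$. We therefore take $M$ upper triangular with positive diagonal, which selects one matrix from each class $\{OM:O\in SO(d)\}$.

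The standard spectral representation of $K$ (see [16, Chapter 2]) reads, after a linear change of variables,

$$
K(|Mx|)=\sigma^2\alpha^{2\nu}\kappa_\nu\int_{\mathbb R^d}\frac{e^{i\omega\cdot x}\,d\omega}{(\alpha^2+|M^{-T}\omega|^2)^{\nu+d/2}},
\qquad \kappa_\nu=\frac{\Gamma(\nu+d/2)}{\pi^{d/2}\Gamma(\nu)} .\tag{1}
$$

### 2.1. Estimates of $\sigma^2\alpha^{2\nu}$ and $M$ for every $d$

Fix a nonzero $h\in\mathbb R^d$ and a positive integer $m$. Write $\Delta_hY(t)=Y(t+h)-Y(t)$ and $\Omega_n=\Omega\cap n^{-1}\mathbb Z^d$. The normalized increments, indexed by $k\in\mathbb Z^d$, and their quadratic variation are

$$
X_n(k)=n^\nu\Delta^m_{h/n}Y(k/n),\qquad
Q_n^m=Q_n^m(h)=\frac1{\#\Omega_n}\sum_{k/n\in\Omega_n}X_n(k)^2 .\tag{2}
$$

We set $Q^m_n=0$ for the finitely many $n$ with $\Omega_n$ empty.

Each application of $\Delta_{h/n}$ multiplies the spectral density by $|e^{i\omega\cdot h/n}-1|^2$. Replacing $\omega$ by $n\omega$ in (1) therefore gives

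$$
\mathsf E\,X_n(k)X_n(l)=\int_{\mathbb R^d}e^{i\omega\cdot(k-l)}g_n(\omega)\,d\omega,\qquad
g_n(\omega)=\frac{\sigma^2\alpha^{2\nu}\kappa_\nu\,|e^{i\omega\cdot h}-1|^{2m}}{(\alpha^2/n^2+|M^{-T}\omega|^2)^{\nu+d/2}} .\tag{3}
$$

To state the limits, define

$$
A_m(z)=\kappa_z\int_{\mathbb R^d}\frac{|e^{i\omega_1}-1|^{2m}}{|\omega|^{2z+d}}\,d\omega,\qquad 0<z<m .\tag{4}
$$

The numerator is at most $\min(2,|\omega|)^{2m}$, so $A_m$ is finite, positive and continuous on $(0,m)$. For $m>\nu$ and $m>\nu+1$ respectively, put

$$
a_\nu^m=\sigma^2|\alpha Mh|^{2\nu}A_m(\nu),\qquad
b_\nu^m=-\nu\,\sigma^2|\alpha Mh|^{2\nu+2}A_m(\nu+1).\tag{5}
$$

Part (ii) of the next lemma shows that these are the constants denoted by the same symbols in [2]. The proofs of all lemmas and theorems are in the Appendix.

**Lemma 1.** *(i) If $m>\nu$, then $\mathsf EQ_n^m\to a_\nu^m$. If $m>\nu+1$, then $n^2(\mathsf EQ_n^m-a_\nu^m)\to b_\nu^m$.*

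*(ii) For $0<z<m$,*

$$
A_m(z)=\sum_{i,j=0}^m(-1)^{i+j}\binom mi\binom mj G_z(|i-j|),
$$

*where $G_z(0)=0$ and, for $t>0$,*

$$
G_z(t)=\frac{t^{2z}}{4^z\,\Gamma(z)\Gamma(z+1)}\times
\begin{cases}2(-1)^{z+1}\log t,& z\in\mathbb Z,\\ -\pi/\sin(\pi z),& z\notin\mathbb Z.\end{cases}
$$

**Theorem 1.** *If $m>\nu$, then $Q_n^m\to a_\nu^m$ with probability one. There is a constant $c$ such that, for all large $n$,*

$$
\operatorname{var}Q_n^m\le
\begin{cases}
c\,n^{-4(m-\nu)},&4(m-\nu)<d,\\
c\,n^{-d}\log n,&4(m-\nu)=d,\\
c\,n^{-d},&4(m-\nu)>d.
\end{cases}\tag{6}
$$

To recover the parameters, let $B=\sigma^{2/\nu}\alpha^2M^TM$. Theorem 1 says that

$$
\bigl(Q_n^m(h)/A_m(\nu)\bigr)^{1/\nu}\to h^TBh
$$

with probability one. Taking $h=e_i$ and $h=e_i+e_j$, where the $e_i$ are the coordinate vectors, and polarizing gives a symmetric matrix $\widehat B\to B$. Now $\sigma^2\alpha^{2\nu}=(\det B)^{\nu/d}$, and $M$ is the Cholesky factor of $(\det B)^{-1/d}B$. Both are continuous functions on the open set of positive definite matrices. Evaluating them at $\widehat B$ gives strongly consistent estimates of $\sigma^2\alpha^{2\nu}$ and $M$.

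### 2.2. Estimates of $\alpha$ for $d>4$

**Theorem 2.** *Let $d>4$. For every integer $m>\nu+1$, with probability one,*

$$
n^2(Q_n^m-a_\nu^m)\to b_\nu^m .\tag{7}
$$

*Consequently, for any distinct integers $p,q>\nu+1$, with probability one,*

$$
n^2\Bigl[Q_n^p-\frac{a_\nu^p}{a_\nu^q}Q_n^q\Bigr]\to b_\nu^p-\frac{a_\nu^p}{a_\nu^q}b_\nu^q .\tag{8}
$$

*The limit in (8) is a known nonzero multiple of $\sigma^2|\alpha Mh|^{2\nu+2}$.*

The ratio $a_\nu^p/a_\nu^q=A_p(\nu)/A_q(\nu)$ is known, so the left side of (8) can be computed from the data. Dividing it by the known multiple and by the estimate of $\sigma^2\alpha^{2\nu}|Mh|^{2\nu+2}$ from Section 2.1 gives a strongly consistent estimate of $\alpha^2$, and hence one of $\sigma^2$.

A single increment order also suffices. By (5), doubling $h$ multiplies $a_\nu^m$ by $4^\nu$ and $b_\nu^m$ by $4^{\nu+1}$. Thus (7) gives

$$
T_n:=\frac{n^2}{3}\bigl[4^{-\nu}Q_n^m(2h)-Q_n^m(h)\bigr]\to b_\nu^m \tag{9}
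$$

with probability one. This limit is nonzero simply because $A_m(\nu+1)>0$.

**Corollary 3.** *Let $d>4$ and let $\nu$ be known. Then $(\sigma,\alpha,M)$ has a strongly consistent estimate based on $\{Y(t):t\in\Omega_n\}$. Different values of $(\sigma,\alpha,M)$ give orthogonal laws for $\{Y(t):t\in\Omega\}$.*

Indeed, construct the estimates above with integer vectors $h$ and with $\Omega$ replaced by a ball whose closure lies in $\Omega$. For large $n$ they use only values on $\Omega_n$. The events that they converge to two different parameter values are disjoint, and each has probability one under the corresponding law.

### 2.3. Estimates of $\alpha$ for $d=4$

This subsection is not needed for the results of [2]. When $d=4$, (6) shows only that $T_n$ has bounded variance. However, its values at distant scales are nearly uncorrelated, so they can be averaged. This gives a short proof of the orthogonality established by Pillai [12].

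**Theorem 4.** *Let $d=4$ and $m\ge\nu+2$. Then $J^{-1}\sum_{j=1}^JT_{2^j}\to b_\nu^m$ with probability one as $J\to\infty$. Hence Corollary 3 also holds for $d=4$, with consistency along the grids $n=2^J$.*

## 3. Other autocovariances

The same argument covers the two further models treated in [2]. Define

$$
D_m(z)=\sum_{\substack{0\le i,j\le m\\ i\ne j}}(-1)^{i+j}\binom mi\binom mj|i-j|^{2z},
$$

and let $Y$ be a mean zero Gaussian field of one of the following types.

**(a)** $Y$ has generalized autocovariance $c_1|t|^{\delta_1}+c_2|t|^{\delta_2}$, where $0<\delta_1<\delta_2$ are known and are not even integers. Put $\nu=\delta_1/2$, $\mu=\delta_2/2$ and $u_i=c_i|h|^{\delta_i}$.

**(b)** $Y$ has autocovariance $\sigma^2\exp(-|\alpha Mt|^\delta)$, where $\delta\in(0,2)$ is known. Put $\nu=\delta/2$, $\mu=\delta$, $u_1=-\sigma^2|\alpha Mh|^\delta$ and $u_2=\frac12\sigma^2|\alpha Mh|^{2\delta}$.

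With $Q_n^m$ as in (2), the estimates of [2] are, up to known factors,

$$
\hat u_1=\frac{Q_n^p}{D_p(\nu)},\qquad
\hat u_2=n^{2(\mu-\nu)}\,\frac{D_q(\nu)Q_n^p-D_p(\nu)Q_n^q}{D_q(\nu)D_p(\mu)-D_p(\nu)D_q(\mu)} .
$$

**Theorem 5.** *The following limits hold with probability one.*

*In model (a), if $d>2(\delta_2-\delta_1)$ and $q>p\ge(\delta_2+d)/2$, then $\hat u_1\to u_1$ and $\hat u_2\to u_2$.*

*In model (b), $\hat u_1\to u_1$ for every $d$ and every $p\ge1$. If also $d>2\delta$, $\delta\ne1$ and $q>p>\delta$, then $\hat u_2\to u_2$.*

In model (b), $\hat u_1$ yields $\sigma^2\alpha^\delta$ and $M$ as in Section 2.1. The identity $-2u_2/u_1=|\alpha Mh|^\delta$ then yields $\alpha$ and $\sigma$.

## Appendix A. Proofs

The symbol $\lesssim$ denotes inequality up to a constant that depends only on the model, on $\Omega$, on $h$ and on the increment order.

**Proof of Lemma 1.** (i) For $0<z<m$ and $\epsilon\ge0$ let

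$$
F_z(\epsilon)=\kappa_z\int_{\mathbb R^d}\frac{|e^{i\omega\cdot h}-1|^{2m}}{(\epsilon+|M^{-T}\omega|^2)^{z+d/2}}\,d\omega .
$$

The substitution $\omega=M^T\eta$, followed by an orthogonal map and a dilation, gives $F_z(0)=|Mh|^{2z}A_m(z)<\infty$. By dominated convergence $F_z$ is continuous on $[0,\infty)$. By (3),

$$
\mathsf EQ_n^m=\sigma^2\alpha^{2\nu}F_\nu(\alpha^2/n^2),
$$

which proves the first limit.

Now let $m>\nu+1$. Since $(\nu+d/2)\kappa_\nu=\nu\kappa_{\nu+1}$, differentiation under the integral gives $F_\nu'=-\nu F_{\nu+1}$ on $(0,\infty)$. By the mean value theorem, $(F_\nu(\epsilon)-F_\nu(0))/\epsilon\to-\nu F_{\nu+1}(0)$ as $\epsilon\downarrow0$. This is the second limit.

(ii) Take $\nu=z$, $\sigma=\alpha=|h|=1$ and $M=I$. Part (i) becomes

$$
A_m(z)=\lim_{n\to\infty}\sum_{i,j=0}^m(-1)^{i+j}\binom mi\binom mj\,n^{2z}K(|i-j|/n).
$$

The series for $\mathcal K_z$ [1, 9.6.2, 9.6.10, 9.6.11] gives $K(t)=G_z(t)+P(t^2)+o(t^{2z})$ as $t\downarrow0$, where $P$ is a polynomial of degree at most $z$. Hence, for fixed $t\ge0$,

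$$
n^{2z}K(t/n)=G_z(t)+P_n(t^2)+o(1),
$$

where $P_n$ is a polynomial of degree at most $z<m$. (For integer $z$ it absorbs the multiple of $t^{2z}\log n$.) Every monomial of $P_n((i-j)^2)$ has degree less than $m$ in $i$ or in $j$, so the double sum annihilates it. ∎

**Lemma 2.** *For each $n$ let $W_n$ be a quadratic form in a mean zero Gaussian vector. If $\operatorname{var}W_n=O(n^{-\gamma})$ for some $\gamma>0$, then $W_n-\mathsf EW_n\to0$ with probability one.*

*Proof.* By diagonalization, $W_n-\mathsf EW_n$ has the law of $\sum_i\lambda_i(\xi_i^2-1)$, where the $\xi_i$ are independent standard normal variables. Its variance is $s_n^2=2\sum_i\lambda_i^2$, which we may assume is positive. For $|t|\le1/4$,

$$
\log\mathsf Ee^{t(\xi_i^2-1)}=\sum_{k\ge2}\frac{(2t)^k}{2k}\le2t^2 .
$$

Taking $t=\pm\lambda_i/(4s_n)$ gives $\mathsf E\exp\{\pm(W_n-\mathsf EW_n)/(4s_n)\}\le e^{1/16}$. By Markov's inequality,

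$$
\mathsf P(|W_n-\mathsf EW_n|\ge\epsilon)\le3e^{-\epsilon/(4s_n)} .
$$

This is summable for each $\epsilon>0$, and the Borel–Cantelli lemma applies. ∎

**Proof of Theorem 1.** Let $\mathbb T=[-\pi,\pi]^d$ and $\tilde g_n(\omega)=\sum_{l\in\mathbb Z^d}g_n(\omega+2\pi l)$. By (3), the autocovariance of $X_n$ is

$$
r_n(k)=\int_{\mathbb T}e^{i\omega\cdot k}\,\tilde g_n(\omega)\,d\omega,\qquad k\in\mathbb Z^d .
$$

Since $\Omega$ contains a cube, $1/\#\Omega_n\lesssim n^{-d}$ whenever $\Omega_n$ is nonempty. For mean zero jointly Gaussian $U,V$ we have $\operatorname{cov}(U^2,V^2)=2(\mathsf EUV)^2$. Parseval's identity therefore gives

$$
\operatorname{var}Q_n^m=\frac2{(\#\Omega_n)^2}\sum_{k/n,\,l/n\in\Omega_n}r_n(k-l)^2
\le\frac2{\#\Omega_n}\sum_{k\in\mathbb Z^d}r_n(k)^2
\lesssim n^{-d}\int_{\mathbb T}\tilde g_n^2 .\tag{10}
$$

Let $\omega\in\mathbb T$. For $l\ne0$ we have $|\omega+2\pi l|\ge\pi|l|$, so $|e^{ix}-1|\le2$ gives $g_n(\omega+2\pi l)\lesssim|l|^{-2\nu-d}$. This is summable in $l$. For $l=0$ we use $|e^{ix}-1|\le|x|$. Together these bounds give

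$$
\tilde g_n(\omega)\lesssim1+(n^{-1}+|\omega|)^{2(m-\nu)-d}.\tag{11}
$$

Insert (11) in (10) and use polar coordinates, with $s=n^{-1}+|\omega|$ and $|\omega|^{d-1}\le s^{d-1}$. The result is

$$
\operatorname{var}Q_n^m\lesssim n^{-d}\Bigl(1+\int_{1/n}^{1+\pi\sqrt d}s^{4(m-\nu)-d-1}\,ds\Bigr).
$$

Evaluating the integral gives the three cases of (6). Lemmas 1(i) and 2 now give $Q_n^m\to a_\nu^m$ with probability one. ∎

Within Section 2, the next lemma is needed only for the last sentence of Theorem 2.

**Lemma 3.** *For integers $q>p\ge1$, the ratio $A_q/A_p$ is strictly decreasing on $(0,p)$.*

*Proof.* A product of positive strictly decreasing functions is strictly decreasing, so we may assume $q=p+1$. By Lemma 1(ii), and by continuity at the integers,

$$
D_m(z)=-\pi^{-1}4^z\,\Gamma(z)\Gamma(z+1)\,\sin(\pi z)\,A_m(z),\qquad0<z<m .\tag{12}
$$

Fix $\lambda\in\mathbb R$. The function $D_{p+1}-\lambda D_p$ is a linear combination of the $p+1$ exponentials $1^{2z},\dots,(p+1)^{2z}$, and the last coefficient is $\pm2$. It therefore has at most $p$ real zeros, counted with multiplicity. (Divide by one exponential, differentiate, and use Rolle's theorem and induction.)

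The sine in (12) supplies the $p-1$ zeros $1,\dots,p-1$. Each zero of the continuous function $A_{p+1}-\lambda A_p$ in $(0,p)$ adds one to the count, either as a new zero or by making an integer zero multiple. So there is at most one such zero.

As $\lambda$ was arbitrary, the continuous positive function $A_{p+1}/A_p$ is injective on $(0,p)$, and hence strictly monotone. The integral (4) for $A_p$ diverges at $z=p$, so Fatou's lemma gives $A_p(z)\to\infty$ as $z\uparrow p$. The ratio thus tends to $0$ there, and must be decreasing. ∎

**Proof of Theorem 2.** Both $d$ and $4(m-\nu)$ exceed $4$, so (6) gives $\operatorname{var}(n^2Q_n^m)=O(n^{-\gamma})$ for some $\gamma>0$. Lemmas 1(i) and 2 give (7). Subtracting $a_\nu^p/a_\nu^q$ times (7) for $m=q$ from (7) for $m=p$ gives (8). By (5), the limit equals

$$
-\nu A_q(\nu+1)\Bigl[\frac{A_p(\nu+1)}{A_q(\nu+1)}-\frac{A_p(\nu)}{A_q(\nu)}\Bigr]\,\sigma^2|\alpha Mh|^{2\nu+2},
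$$

and the bracket is nonzero by Lemma 3. ∎

This completes the proof of the main result of [2]. The two remaining proofs concern the extensions.

**Proof of Theorem 4.** Since $2(m-\nu)\ge d$, (11) gives $\tilde g_n\lesssim1$. For real numbers $v_k$ indexed by $k/n\in\Omega_n$, it follows that

$$
\mathsf E\Bigl(\sum_kv_kX_n(k)\Bigr)^2=\int_{\mathbb T}\Bigl|\sum_kv_ke^{i\omega\cdot k}\Bigr|^2\tilde g_n(\omega)\,d\omega\lesssim\sum_kv_k^2 .
$$

Let $U$ be any finite linear combination of values of $Y$, and choose $v_k=\mathsf E\,UX_n(k)$. By the Cauchy–Schwarz inequality,

$$
\sum_kv_k^2=\mathsf E\Bigl[U\sum_kv_kX_n(k)\Bigr]\lesssim\Bigl(\mathsf EU^2\sum_kv_k^2\Bigr)^{1/2}.
$$

Hence $\sum_kv_k^2\lesssim\mathsf EU^2$, and

$$
0\le\operatorname{cov}(U^2,Q_n^m)=\frac2{\#\Omega_n}\sum_kv_k^2\lesssim n^{-4}\,\mathsf EU^2 .
$$

The same holds with $2h$ in place of $h$. Now average over the normalized increments $U$ at a mesh $1/n'$, with step $h$ or $2h$. Their variances are bounded by Lemma 1(i). We obtain $|\operatorname{cov}(T_{n'},T_n)|\lesssim(n'/n)^2$, and so

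$$
|\operatorname{cov}(T_{2^i},T_{2^j})|\lesssim4^{-|i-j|}.
$$

The quadratic form $J^{-1}\sum_{j\le J}T_{2^j}$ therefore has variance $O(1/J)$. Its mean tends to $b_\nu^m$ by Lemma 1(i), and Lemma 2 gives convergence with probability one. Since the dyadic grids are nested, the last assertion follows as in Corollary 3. ∎

**Proof of Theorem 5.** Under the stated hypotheses, the denominators of $\hat u_1$ and $\hat u_2$ are nonzero by (12) and Lemma 3. Expanding the squared increment gives

$$
\mathsf EQ_n^m=u_1D_m(\nu)+\bigl(u_2D_m(\mu)+o(1)\bigr)\,n^{-2(\mu-\nu)} .
$$

This holds with no error term in (a) when $m>\mu$, and by Taylor's formula for the exponential in (b) when $m\ge1$. By Lemma 2, $\hat u_1\to u_1$ if $\operatorname{var}Q_n^p$ is bounded by a negative power of $n$. Likewise $\hat u_2\to u_2$ if $n^{4(\mu-\nu)}\operatorname{var}Q_n^m$ is so bounded for $m=p,q$.

(a) When $\delta$ is not an even integer, the generalized autocovariance $|t|^\delta$ is represented, on increments of order greater than $\delta/2$, by a spectral density that is a real multiple of $|\omega|^{-\delta-d}$ [7, Chapter 4]. So the first identity in (3) holds with

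$$
g_n(\omega)=|e^{i\omega\cdot h}-1|^{2m}\bigl(\beta_1|\omega|^{-\delta_1-d}+\beta_2n^{\delta_1-\delta_2}|\omega|^{-\delta_2-d}\bigr)
$$

for some constants $\beta_1,\beta_2$. If $2m\ge\delta_2+d$, then $|g_n(\omega)|\lesssim(1+|\omega|)^{-\delta_1-d}$, and so $|\tilde g_n|\lesssim1$. By (10), $\operatorname{var}Q_n^m\lesssim n^{-d}$. This suffices because $d>4(\mu-\nu)$.

(b) The spectral density of $e^{-|t|^\delta}$ is the isotropic stable density, which is bounded and is $O(|\omega|^{-\delta-d})$ at infinity [4, Theorem 2.1]. It is thus at most a constant times a Matérn spectral density with $\nu=\delta/2$. Hence (11), and with it (6), holds for every $m\ge1$. This proves the claim for $\hat u_1$. The claim for $\hat u_2$ follows because $d>2\delta$ and $m>\delta$ imply $\min\{d,4(m-\nu)\}>4(\mu-\nu)$. ∎
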